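\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,body={15.6cm,23cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Holes and entropic repulsion for hyperbolic\\ Gaussian analytic functions in the complex ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be the Gaussian analytic function on the unit ball of $\C^d$ with covariance $(1-\la z,w\ra)^{-L}$, and let $N=(1-r^2)^{-1}$. For all $d\ge1$ and $L>0$ we find the rate of decay, as $r\uparrow1$, of the probability that $F$ has no zero in the ball of radius $r$. There is a transition at $L=d$. For $L<d$ we expand the logarithm of this probability in terms of order $N^L\log N$, $N^L\log\log N$ and $N^L$, all with explicit constants. The expansion leads to a description of $F$ conditioned on the hole. We determine $|F(0)|^2/N^L$ up to $o(1)$, and we identify the local limit of the zero set at hyperbolic distance $L^{-1}\log\log N$ outside the hole, where it passes from being almost empty to having its usual density.\\

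\noindent Keywords: Gaussian Analytic Functions, Hole Probability, Entropic Repulsion.
\end{abstract}

\section{Introduction and results}

The hyperbolic Gaussian analytic function of intensity $L>0$ is the centred complex Gaussian holomorphic function $F$ on the unit ball $\B\subset\C^d$ with
$$\E\big[F(z)\overline{F(w)}\big]=(1-\la z,w\ra)^{-L}.$$
The law of its zero set is invariant under the automorphisms of $\B$ (see \cite{HKPV,BMP}). Our subject is the hole event
$$\Omega_r=\{F(z)\ne0\text{ for all }|z|\le r\}$$
as $r\uparrow1$. We write $N=(1-r^2)^{-1}$, and $\sigma^2=N^L$ for the variance of $F$ at radius $r$. For small $L$ the hole is produced by the effect known for random interfaces as entropic repulsion \cite{BDZ}: the whole function moves so far from the value $0$ that its local fluctuations rarely bring it back.

The two main questions are how small $\PP(\Omega_r)$ is, and what $F$ looks like given $\Omega_r$. For the Gaussian entire function on $\C$ the first was answered in \cite{ST,Nishry}. The second was answered by Ghosh and Nishry \cite{GN}, who discovered a forbidden region for the zeros outside the hole. In the disc, the case $L=1$ is determinantal \cite{PV}; see \cite{FKP} for this case conditioned on $F(0)$.

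The work closest to ours is that of Buckley, Nishry, Peled and Sodin \cite{BNPS}. For $d=1$ they found the leading term of $\log\PP(\Omega_r)$ when $L>1$, and for $L<1$ they proved
\begin{equation}\label{BNPS}
\tfrac12(1-L-o(1))N^L\log N\le-\log\PP(\Omega_r)\le(1-L+o(1))N^L\log N .
\end{equation}
For $d\ge2$, holes were studied in \cite{BMP} with $r$ fixed and $L\to\infty$. We know of no earlier estimate for $d\ge2$ with $L$ fixed, and of no description of the conditioned function for $L<d$ in any dimension. We treat both problems with the conditioning argument by which Kurt \cite{Kurt} matched the bounds of Sakagawa \cite{Sakagawa} for Gaussian interfaces without a random walk representation.

Let $S$ be the unit sphere, $\mu$ its normalised surface measure, and $\|\cdot\|$ the norm of $L^2(\mu)$. The standard facts on $\B$ used below can be found in \cite[Sections 1.4, 2.2, 5.1]{Rudin}. The homogeneous polynomials of degree $k$ form a space of dimension $D_k=(d)_k/k!$, where $(x)_k=x(x+1)\cdots(x+k-1)$. An orthonormal basis $(\psi_{k,i})_i$ of this space satisfies $\sum_i\psi_{k,i}(z)\overline{\psi_{k,i}(w)}=D_k\la z,w\ra^k$. Hence
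\begin{equation}\label{series}
F=\sum_{k\ge0}a_k\sum_{i=1}^{D_k}g_{k,i}\psi_{k,i},\qquad a_k^2=\frac{(L)_k}{(d)_k}\asymp(k+1)^{L-d},
\end{equation}
with independent standard complex Gaussians $g_{k,i}$. If $L<d$, then $a_0=1$ and $a_k^2\le L/d$ for $k\ge1$.

Let $\varphi_a$ be the usual involution of $\B$ exchanging $0$ and $a$. For $a=xe_1$ with $0<x<1$, and $z=(z_1,z')\in\C\times\C^{d-1}$, it is given by $\varphi_a(z)=(x-z_1,-\sqrt{1-x^2}\,z')/(1-xz_1)$. We have
\begin{equation}\label{mob}
1-\la\varphi_a(z),\varphi_a(w)\ra=\frac{(1-|a|^2)(1-\la z,w\ra)}{(1-\la z,a\ra)(1-\la a,w\ra)} .
\end{equation}
Consequently $T_aF$ has the same law as $F$, where
$$T_af(p)=(1-|a|^2)^{L/2}(1-\la p,a\ra)^{-L}f(\varphi_a(p)).$$

For $L<d$ set
$$\lambda(t)=\frac{(LN)^d}{(d-1)!}\,t^{d-1}e^{-t},$$
and let $t_*$ be the largest solution of $\lambda(t)=\sigma^2$. One should think of $\lambda(t)$ as the number of places in the ball of radius $r$ at which $F$ takes a given value of modulus $\sigma\sqrt t$.

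\begin{theorem}\label{thmhole}
Let $0<L<d$. As $r\uparrow1$, we have $-\log\PP(\Omega_r)=\sigma^2(t_*+1+o(1))$. Explicitly,
$$-\frac{\log\PP(\Omega_r)}{N^L}=(d-L)\log N+(d-1)\log\log N+1+\log\frac{L^d(d-L)^{d-1}}{(d-1)!}+o(1).$$
\end{theorem}

For $d=1$ the right-hand side is $(1-L)\log N+1+\log L+o(1)$, and its leading term agrees with the upper bound in (\ref{BNPS}). The precision $o(N^L)$ is what allows us to locate the height of the conditioned function.

\begin{theorem}\label{thmheight}
Let $0<L<d$. Under $\PP(\,\cdot\mid\Omega_r)$ the following hold as $r\uparrow1$.
\begin{itemize}
\item[(a)] $|F(0)|^2/\sigma^2-t_*\to0$ in probability.
\item[(b)] Let $a=r_1e_1$, where $(1-r_1^2)^{-L}=\sigma^2t_*$, and let $F^\sharp=F\,|F(0)|/F(0)$. Then $T_aF^\sharp$ converges in law, for locally uniform convergence on $\B$, to
$$p\mapsto\widetilde F(p)+(1-p_1)^{-L},$$
where $\widetilde F$ is an unconditioned copy of $F$.
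\end{itemize}
\end{theorem}

Part (b) is a counterpart of the convergence of the recentred free field above a wall \cite{DG}. It implies that the zero set seen from $a$ converges in law. If the distance from $0$ to $z$ is normalised to be $\log\frac{1+|z|}{1-|z|}$, then $a$ lies at hyperbolic distance $L^{-1}\log\log N+O(1)$ from the hole.

For $d=1$, map the disc to the half-plane with height $y=(1-|p|^2)/|1-p|^2$, so that the hole lies in the direction $y\to\infty$. By the Edelman--Kostlan formula, the mean number of zeros of the limit above height $y$, per unit length, is $\exp(-y^L)$ times the corresponding number for $F$. In this sense $a$ marks the outer edge of a depleted region around the hole.

Our last result shows that the behaviour changes at $L=d$. At this one value of $L$ we obtain only the order of magnitude.

\begin{theorem}\label{thmlarge}
If $L=d$, then $-\log\PP(\Omega_r)\asymp N^d$. If $L>d$, then
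$$-\log\PP(\Omega_r)=\frac{(L-d)^{d+1}}{(d+1)!}\,N^d(\log N)^{d+1}+O\big(N^d(\log N)^d\log\log N\big).$$
\end{theorem}

Sections \ref{secup} and \ref{seclow} bound $\PP(\Omega_r)$ from above and from below. Both use a local estimate, Proposition \ref{propcell}, which is proved independently in the last section. Except in Section \ref{seclarge} we assume $L<d$. Throughout, $N$ is large, and $c,C$ denote positive constants that do not depend on $N$.

\section{Proof of the upper bound in Theorem \ref{thmhole}}\label{secup}

The argument of \cite{Kurt}, which builds on \cite{BG}, has three steps. One conditions so that small boxes become independent. One shows that the boxes with a badly behaved conditional mean form a negligible proportion. Finally one applies a Gaussian estimate to an average of the remaining means.

We take the same steps, but condition on a polynomial part of $F$ instead of on the values along a grid. A polynomial part is also split off in \cite{BNPS}, to make finitely many values of $F$ independent. We need independence of whole pieces of $F$, because we look for zeros directly instead of averaging $\log|F|$.

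The function $\delta(z,w)=|1-\la z,w\ra|^{1/2}$ satisfies the triangle inequality on $\overline\B$, and $|z-w|\le\sqrt2\,\delta(z,w)$. On $S$ it is a metric, and balls of radius $x\le1$ have measure $\asymp x^{2d}$. Balls, diameters and the $x$-neighbourhood $A^x$ of a set $A\subset S$ refer to this metric. Put
$$Q(A)=\{z:\ 1\le N(1-|z|^2)\le2,\ z/|z|\in A\},\qquad X^+=\bigcup_{a\in X}\varphi_a(\tfrac12\B).$$

\begin{lemma}\label{lemsup}
Let $X\subset Q(S)^+$. Every plurisubharmonic $\Psi\ge0$ satisfies $\sup_X\Psi\le CN^{d+1}\int_{X^+}\Psi$. If $f$ is a centred complex Gaussian holomorphic function with $\E|f|^2\le b$ on $X^+$, then
$$\PP\big(\sup\nolimits_X|f|>x\big)\le CN^de^{-x^2/2b}.$$
If $X=Q(A)$ with $\diam A\le y$ and $y\ge N^{-1/2}$, the factor $N^d$ can be replaced by $(Ny^2)^d$.
\end{lemma}

\begin{proof}
Let $a\in X$ and $z\in\varphi_a(\frac12\B)$. By (\ref{mob}),
\begin{equation}\label{near}
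1-|z|^2\asymp|1-\la z,a\ra|\asymp 1/N .
\end{equation}
The real Jacobian $\big((1-|a|^2)/|1-\la z,a\ra|^2\big)^{d+1}$ of $\varphi_a$ is therefore of order $N^{d+1}$ at $z$. The first claim is now the sub-mean inequality for $\Psi\circ\varphi_a$.

Apply it to $\Psi=\exp(|f|^2/2b)$, whose expectation is at most $2$ on $X^+$, and use Markov's inequality. By (\ref{near}), the volume of $X^+$ is $O(1/N)$ in general, and $O(y^{2d}/N)$ in the last case.
\end{proof}

\noindent\textit{Proof of Theorem \ref{thmhole}, the upper bound.}
Fix $\beta>0$, small in terms of $d$ and $L$, and set
\begin{equation}\label{param}
K=N^{1-\beta},\qquad\omega=N^{-1/2+\beta},\qquad R=N^{-1/2+2\beta},\qquad\eta=N^{-\beta L/4}.
\end{equation}

We first divide $S$ into cells. Take a maximal $R$-separated set $(x_j)$ in $S$; it has $O(R^{-2d})$ points. By averaging, there are radii $R_j\in[R,2R]$ such that each layer $\{\zeta:|\delta(\zeta,x_j)-R_j|\le2\omega\}$ has measure at most $C(\omega/R)R^{2d}$. The union $\Gamma$ of the layers then satisfies $\mu(\Gamma)\le CN^{-\beta}$.

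Let $V_j$ be the open ball of radius $R_j$ about $x_j$, with the balls of smaller index removed, and let $V_j^\circ=V_j\setminus\Gamma$. Empty cells are discarded. The $V_j$ partition $S$ and have diameter at most $4R$. Each set $V_j^R$ meets a bounded number of the others. A point outside $\Gamma$ lies in the same cell as all points within distance $2\omega$ of it. Hence
\begin{equation}\label{cells}
(V_j^\circ)^{2\omega}\subset V_j,\qquad\sum_j\mu(V_j^\circ)\ge1-CN^{-\beta},\qquad\sum_j\mu(V_j^\omega)\le1+CN^{-\beta}.
\end{equation}

Next we split $F$. Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Write $F=M+H$, where $M$ and $H$ are independent series of the form (\ref{series}), with $a_k$ replaced by
$$c_k=a_k\sqrt{1-\chi(k/K)^2}\qquad\text{and}\qquad a_k\chi(k/K)$$
respectively. Thus $M=\E(F\mid M)$ is our conditional mean. It is a polynomial with $M(0)=F(0)$, and
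\begin{equation}\label{varM}
\sup_\B\E|M|^2\le\sum_kD_kc_k^2\le CK^L=C\sigma^2N^{-\beta L}.
\end{equation}
Using a complex white noise $W$ on $(S,\mu)$, independent of $M$, we realise $H$ as
$$H(z)=\int_S\kappa(\la z,\zeta\ra)\,W(d\zeta),\qquad\kappa(x)=\sum_k\chi(k/K)a_kD_kx^k.$$
For $A\subset S$, let $H^A$ be the same integral taken over $A^\omega$ only.

Call the cell $V_j$ \emph{bad} if the Euclidean diameter of $M(Q(V_j))$ exceeds $\eta\sigma$, and \emph{good} otherwise. This does not depend on $M(0)$. Set $\alpha=(d-L)/(16d+32)$.

\begin{lemma}\label{lemest}
If $\beta$ is small enough, the following hold.
\begin{itemize}
\item[(a)] For every Borel set $A\subset S$, $\PP(\sup_{Q(A)}|H-H^A|>1)\le\exp(-N^{3d})$.
\item[(b)] With probability at least $1-\exp(-N^c)$, both $|M|$ and $|M-M(0)|$ are at most $\eta\sigma/2$ on $Q(S)$.
\item[(c)] With probability at least $1-\exp(-\sigma^2N^\alpha)$, the bad cells have total measure at most $N^{-\beta L/6}$.
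\end{itemize}
\end{lemma}

\begin{proof}
(a) The sequence $a_kD_k$ is the restriction to the integers of a constant multiple of $\sqrt{\Gamma(x+L)\Gamma(x+d)}/\Gamma(x+1)$. By Stirling's formula and Cauchy's estimates, the $m$-th derivative of this function is $O(x^{d-1-m})$ for $x\ge1$. So the $m$-th backward differences of the coefficients of $\kappa$ are $O(k^{d-1-m})$, and they vanish for $k\le K$. These differences are the coefficients of $(1-x)^m\kappa(x)$. For $m>d$ we obtain
$$|\kappa(x)|\le C_mK^d\,(K|1-x|)^{-m},\qquad|x|<1.$$
If $z\in Q(A)^+$ and $\zeta\notin A^\omega$, then $\delta(z,\zeta)\ge\omega/2$ by (\ref{near}). Since $K\omega^2=N^\beta$, a large $m$ gives $\E|H-H^A|^2\le N^{-4d}$ on $Q(A)^+$. Now apply Lemma \ref{lemsup}.

(b) This follows from (\ref{varM}) and Lemma \ref{lemsup}.

(c) Consider the seminorm $\mathcal S$ defined by
$$\mathcal S(f)^2=\sum_j\mu(V_j)\,\big(\diam f(Q(V_j))\big)^2.$$
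By (\ref{varM}) and Lemma \ref{lemsup}, $\E\,\mathcal S(M)^2\le C\sigma^2N^{-\beta L}\log N$.

We bound the Lipschitz constant of $\mathcal S(M)$ as a function of the Gaussian coefficients. Let $f=\sum c_kx_{k,i}\psi_{k,i}$, where $x$ is a unit vector. Write $f=f_0+f_1$, where $f_0$ collects the degrees up to $K_0=N^{1/(4d+8)}$. On $\B$ we have $\sum_i|\nabla\psi_{k,i}|^2\le Ck^2D_k$, so $|\nabla f_0|\le CK_0^{(d+2)/2}=CN^{1/8}$. Therefore $\mathcal S(f_0)\le CRN^{1/8}$. The sets $Q(V_j)^+$ have bounded overlap, so Lemma \ref{lemsup} gives
$$\mathcal S(f_1)^2\le CR^{2d}N^{d+1}\int_{Q(S)^+}|f_1|^2\le CN^{4\beta d}\|f_1\|^2\le CN^{4\beta d}K_0^{L-d}=CN^{4\beta d-4\alpha}.$$
For small $\beta$ the Lipschitz constant is thus at most $N^{-\alpha}$.

Gaussian concentration \cite{Ledoux} now shows that $\mathcal S(M)\le\sigma N^{-\beta L/3}$, except with probability $\exp(-\frac14\sigma^2N^{2\alpha-2\beta L/3})\le\exp(-\sigma^2N^\alpha)$. Finally, the bad cells have measure at most $\mathcal S(M)^2/(\eta\sigma)^2$.
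\end{proof}

We say that $f$ has an \emph{$x$-stable zero over $A$} if there are $\zeta\in S$ and a closed Jordan domain $D\subset\C$ with $D\zeta\subset Q(A)$, such that $f$ vanishes somewhere on $D\zeta$ and $|f|>x\sigma$ on $(\partial D)\zeta$. This is an open condition on $f$. By Rouch\'e's theorem, adding a holomorphic function bounded by $x'\sigma\le x\sigma$ on $Q(A)$ leaves an $(x-x')$-stable zero.

Let $A_j=(V_j^\circ)^\omega$ and $H_j=H^{A_j}$. By (\ref{cells}) the $H_j$ are independent. For $w\in\C$, let $p_j(w)$ be the probability that $H_j+w$ has a $2\eta$-stable zero over $A_j$. Put $q_0=\min\{2,\sqrt{d/L}\}$.

\begin{lemma}\label{lemtangent}
Uniformly in $j$, $w\in\C$ and $q\in[\frac12,q_0]$,
$$p_j(w)\ge\mu(V_j^\circ)\Big(q\sigma^2(1-\log q+t_*)-q|w|^2-o(\sigma^2)\Big)-e^{-N^c}.$$
\end{lemma}

\begin{proof}
By Lemma \ref{lemest}(a) and (b), $p_j(w)+e^{-N^c}$ is at least the probability that $F+w$ has a $3\eta$-stable zero over $A_j$. Let $t=|w|^2/\sigma^2$ and $x=t_*-t$.

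If $t>t_*+2$, the asserted bound is negative. If $t<t_*/2$, it follows from Proposition \ref{propcell}(c), because $\mu(V_j)\sigma^2t_*\le CN^{L-d+4\beta d}\log N$.

In the remaining range $-2\le x\le t_*/2$, Proposition \ref{propcell}(a) bounds the probability from below by $(1-o(1))\lambda(t)\mu(V_j^\circ)$. For some $\varepsilon=o(1)$ we have
$$(1-o(1))\frac{\lambda(t)}{\sigma^2}=(1-o(1))\Big(1-\frac x{t_*}\Big)^{d-1}e^x\ge(1-o(1))e^{(1-\varepsilon)x}.$$
Minimising over $x\in\mathbb R$ shows that $(1-o(1))e^{(1-\varepsilon)x}-qx\ge q(1-\log q)-o(1)$, which is the claim.
\end{proof}

We now condition on $M$. For each good cell with $\mu(V_j^\circ)>0$, let $w_j$ be the average of $M(r\zeta)$ over $\zeta\in V_j^\circ$. Then $|M-w_j|\le\eta\sigma$ on $Q(V_j)$, and by Jensen's inequality
$$\sum_j\mu(V_j^\circ)|w_j|^2\le\|M\|^2=|F(0)|^2+\|M-M(0)\|^2 .$$
Suppose that $|H-H_j|\le1$ on $Q(A_j)$ and that $H_j+w_j$ has a $2\eta$-stable zero over $A_j$. Then $F$ has a zero in $Q(A_j)$, so $\Omega_r$ fails. By independence and Lemma \ref{lemest}(a),
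$$\PP(\Omega_r\mid M)\le\exp\Big(-\sum_{j\text{ good}}p_j(w_j)\Big)+CN^d\exp(-N^{3d}).$$
On the event in Lemma \ref{lemest}(c), the sets $V_j^\circ$ of the good cells have total measure $1-O(N^{-c})$. Since $t_*=O(\log N)$, Lemma \ref{lemtangent} gives
$$\sum_{j\text{ good}}p_j(w_j)\ge q\sigma^2(1-\log q+t_*)-q|F(0)|^2-q\|M-M(0)\|^2-o(\sigma^2).$$
For $k\ge1$ we have $qc_k^2\le\sqrt{L/d}<1$. Hence, by (\ref{varM}),
$$\E\, e^{q\|M-M(0)\|^2}=\prod_{k\ge1}(1-qc_k^2)^{-D_k}\le e^{CK^L}=e^{o(\sigma^2)} .$$
Write $Z=|F(0)|^2/\sigma^2$ and integrate out $M-M(0)$. We get, uniformly in $F(0)$ and $q\in[\frac12,q_0]$,
\begin{equation}\label{main}
\PP(\Omega_r\mid F(0))\le\exp\Big(-\sigma^2\big[q(1-\log q+t_*-Z)-o(1)\big]\Big)+2\exp(-\sigma^2N^\alpha).
\end{equation}

The variable $Z$ has density $\sigma^2e^{-\sigma^2x}$ on $[0,\infty)$. Use (\ref{main}) with $q=1$ on $\{Z\le t_*+1\}$, and the trivial bound on the complement. This yields $\PP(\Omega_r)\le\exp(-\sigma^2(t_*+1-o(1)))$.\qed

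\section{Proof of the lower bound in Theorem \ref{thmhole}}\label{seclow}

As in \cite{BNPS} we make $|F(0)|$ large. The condition $\max|F-F(0)|<|F(0)|$ used there is too restrictive at the present precision, and we only require that $F(rS)$ avoid a ray.

\medskip
\noindent\textit{Proof of Theorem \ref{thmhole}, the lower bound.}
We keep the notation of Section \ref{secup}. Fix $w\in\C$ with $t=|w|^2/\sigma^2\in[t_*,t_*+\sigma^{-2}]$, so that $\lambda(t)=(1+o(1))\sigma^2$. Let $\ell_w=\{-xw:x\ge0\}$, and define
$$\mathcal N_j=\big\{\dist\big(H^{V_j}(r\zeta)+w,\ell_w\big)<2\eta\sigma\text{ for some }\zeta\in V_j\big\}.$$
Lemma \ref{lemest}(a), (b) and Proposition \ref{propcell}(b) give
$$\PP(\mathcal N_j)\le(1+o(1))\sigma^2\mu(V_j^\omega).$$
Here the error $e^{-N^c}$ has been absorbed, using $\mu(V_j^\omega)\ge cN^{-d}$. The right-hand side is $O(N^{L-d+4\beta d})=o(1)$.

The event $\mathcal N_j$ depends only on the restriction of $W$ to $V_j^\omega$. So these events have a dependency graph of bounded degree. The Lov\'asz local lemma \cite[Lemma 5.1.1]{AS} states that if $x_j\in[0,1)$ and $\PP(\mathcal N_j)\le x_j\prod_{i\sim j}(1-x_i)$ for all $j$, then $\PP(\bigcap_j\mathcal N_j^c)\ge\prod_j(1-x_j)$. We may take $x_j=(1+o(1))\sigma^2\mu(V_j^\omega)$. By (\ref{cells}),
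$$\PP\Big(\bigcap_j\mathcal N_j^c\Big)\ge\exp\big(-(1+o(1))\sigma^2\big).$$

By Lemma \ref{lemest}(a), this bound remains true if we also require $|H-H^{V_j}|\le1$ on $Q(V_j)$ for all $j$. The event that $|M-M(0)|\le\eta\sigma/2$ on $Q(S)$ is independent of $H$ and $F(0)$, and has probability at least $\frac12$.

If all these events occur and $F(0)=w$, then $F(rS)$ does not meet $\ell_w$. On each complex line through the origin, the winding number of $F$ along the circle of radius $r$ is then zero. By the argument principle, $\Omega_r$ holds. Since $\PP(t_*\le Z\le t_*+\sigma^{-2})=(1-e^{-1})e^{-\sigma^2t_*}$, we obtain
$$\PP(\Omega_r)\ge\exp\big(-\sigma^2(t_*+1+o(1))\big).$$
The explicit form of the theorem follows by solving $\lambda(t_*)=\sigma^2$.\qed

\section{Proof of the height estimate and the local limit}

Part (a) of Theorem \ref{thmheight} comes from varying $q$ in (\ref{main}). Part (b) then follows from Gaussian concentration, because fixing $F(0)$ already accounts for all but $O(\sigma^2)$ of the cost of the hole.

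\begin{proof}[Proof of Theorem \ref{thmheight}]
(a) Let $0<\varepsilon<\log q_0$. On $\{Z\ge t_*+\varepsilon\}$ use (\ref{main}) with $q=e^{-\varepsilon}$, and on $\{Z\le t_*-\varepsilon\}$ use it with $q=e^{\varepsilon}$. In the two cases,
$$Z+q(1-\log q+t_*-Z)=t_*\pm\varepsilon+e^{\mp\varepsilon}+|1-q|\,|Z-t_*\mp\varepsilon| .$$
Integrating against the density of $Z$ gives
$$\PP\big(\Omega_r\cap\{\pm(Z-t_*)\ge\varepsilon\}\big)\le\exp\big(-\sigma^2(t_*\pm\varepsilon+e^{\mp\varepsilon}-o(1))\big).$$
Since $\pm\varepsilon+e^{\mp\varepsilon}>1$, this is $o(\PP(\Omega_r))$ by Theorem \ref{thmhole}.

(b) Fix $\vartheta<1$ and a bounded functional $\Phi$ which is $1$-Lipschitz for the supremum norm on $\vartheta\B$. It suffices to prove convergence of the expectations of such functionals. Let $dU$ be the Haar measure on the unitary group, and set
$$X=\int\Phi\big(T_a(F^\sharp\circ U)\big)\,dU.$$
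By unitary invariance, $\E(\Phi(T_aF^\sharp)\mid\Omega_r)=\E(X\mid\Omega_r)$.

We have $F^\sharp=\sigma\sqrt Z+G$, where $G$ is independent of $Z$ and has the law of $F-F(0)$. Let $f=\sum a_kx_{k,i}\psi_{k,i}$ with $x\in\ell^2$, and let $\vartheta'=(1+\vartheta)/2$. The sub-mean inequality and $a_k\le1$ give
$$\int\sup_{\vartheta\B}|T_a(f\circ U)|^2\,dU\le\frac C{\sigma^2t_*}\int_{\vartheta'\B}\int|f(U\varphi_a(p))|^2\,dU\,dp\le\frac{C\|f\|^2}{\sigma^2t_*}\le\frac{C|x|^2}{\sigma^2t_*}.$$
Thus, for fixed $Z$, the variable $X$ is a $C(\sigma^2t_*)^{-1/2}$-Lipschitz function of the Gaussian coefficients of $G$. For every $\varepsilon>0$, Gaussian concentration yields
$$\PP\big(|X-\E(X\mid Z)|>\varepsilon,\ Z\ge t_*-1\big)\le2e^{-c\varepsilon^2\sigma^2t_*}\,e^{-\sigma^2(t_*-1)}.$$
By Theorem \ref{thmhole}, and because $t_*\to\infty$, this is $o(\PP(\Omega_r))$. Together with (a), it shows that $X-\E(X\mid Z)\to0$ in conditional probability.

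Finally, $\E(X\mid Z)$ is the expectation over $G$ of
$$\Phi\Big(T_aG+\sqrt{Z/t_*}\,(1-r_1p_1)^{-L}\Big).$$
The function $T_aG$ has the law of $T_aF-F(0)(\sigma^2t_*)^{-1/2}(1-r_1p_1)^{-L}$, which converges in law to $F$. Hence $\E(X\mid Z)\to\E\,\Phi(F+(1-p_1)^{-L})$, uniformly for $|Z-t_*|\le1$. One more application of (a) completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thmlarge}}\label{seclarge}

For $L\ge d$ we adapt the method of \cite{BNPS} for $L\ge1$ in the disc. Roots of unity are replaced by points with a large Vandermonde determinant, and discretisation is replaced by an average over the unitary group.

\begin{proof}[Proof of Theorem \ref{thmlarge}]
Put $\nu_k=a_k^2r^{2k}$. Let $m=\lfloor(L-d)N\log N\rfloor$ if $L>d$, and $m=\lfloor N\rfloor$ if $L=d$. Let $n=\sum_{k\le m}D_k\asymp m^d$.

If $L>d$ and $k\le2m$, then
$$\log\nu_k=(L-d)\log N-k/N+O\big(1+|\log((k+1)/N)|\big).$$
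Since $D_k=k^{d-1}/(d-1)!+O(k^{d-2})$ for $k\ge1$, it follows that both of the sums
\begin{equation}\label{sums}
\sum_{k\le m}D_k\log\nu_k\qquad\text{and}\qquad\sum_{1\le k\le2m}D_k\log_+(\nu_k\log^3N)
\end{equation}
are equal to $\frac{(L-d)^{d+1}}{(d+1)!}N^d(\log N)^{d+1}+O(n\log\log N)$.

\emph{Upper bound on $\PP(\Omega_r)$.} Consider the $n\times n$ matrix $(\psi_{k,i}(\zeta_j))$ with $k\le m$. For independent uniform points $\zeta_1,\dots,\zeta_n\in S$, the squared modulus of its determinant has mean $n!$. Fix points for which it is at least $n!$. For every unitary $U$, the covariance matrix of $(F(rU\zeta_j))_j$ then has determinant at least
$$\Delta=n!\prod_{k\le m}\nu_k^{D_k}.$$
So this vector has a density bounded by $\pi^{-n}/\Delta$. For $0<\theta<2$ and $b>0$ we obtain
$$\E\int\prod_j|F(rU\zeta_j)|^{-\theta}e^{-|F(rU\zeta_j)|^2/b}\,dU\le\frac{\big(\Gamma(1-\theta/2)\,b^{1-\theta/2}\big)^n}{\Delta}.$$
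On $\Omega_r$ we have $\int\log|F(r\zeta)|\,d\mu=\log|F(0)|$. By Jensen's inequality, the integral over $U$ is then at least $|F(0)|^{-\theta n}\exp(-n\|F(r\,\cdot)\|^2/b)$. Therefore, for every $x>0$,
$$\PP(\Omega_r)\le\frac{\big(e\,x^{\theta/2}\,\Gamma(1-\theta/2)\,b^{1-\theta/2}\big)^n}{\Delta}+e^{-x}+\PP\big(\|F(r\,\cdot)\|^2>b\big).$$

If $L>d$, take $\theta=2-1/\log N$, $x=N^d(\log N)^{d+2}$ and $b=N^{L+d+1}$. The first term is at most $e^{O(n\log\log N)}\prod_{k\le m}\nu_k^{-D_k}$. The third is at most $2e^{-b/2\sigma^2}$. By (\ref{sums}), this gives the required bound.

If $L=d$, take $\theta=1$, $x=\varepsilon N^d$ and $b=4N^d$. Here $\Delta\ge(cn)^n$, so the first term is at most $(C\sqrt\varepsilon)^n$. Since $\nu_k\le1$, we have $\E\exp(\frac12\|F(r\,\cdot)\|^2)\le e^{N^d}$, so the third term is at most $e^{-N^d}$. A small $\varepsilon$ gives $\PP(\Omega_r)\le e^{-cN^d}$.

\emph{Lower bound on $\PP(\Omega_r)$.} Let $G=F-F(0)$. By the maximum principle,
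$$\PP(\Omega_r)\ge e^{-x}\,\PP\big(\sup\nolimits_{rS}|G|^2\le x\big).$$

If $L=d$, cover $S$ by $O(N^d)$ balls $A$ of radius $N^{-1/2}$. By Lemma \ref{lemsup}, for $x=CN^d$ each event $\{\sup_{rA}|G|^2\le x\}$ has probability at least $\frac12$. These events are convex and symmetric. By the Gaussian correlation inequality \cite{Royen}, their intersection has probability at least $2^{-CN^d}$.

If $L>d$, take $x=N^d(\log N)^d$. Let $\PP'$ be the law obtained by reducing $a_k$ so that $\nu_k$ becomes $\nu_k'=\min\{\nu_k,\log^{-3}N\}$ for all $k\ge1$. Only degrees $k\le2m$ are affected. Comparing densities gives $\PP\ge\prod_{k\ge1}(\nu_k'/\nu_k)^{D_k}\,\PP'$.

Under $\PP'$, the variance of $G$ on the ball of radius $r+N^{-2}$ is at most
$$Cm^d\log^{-3}N+C\sum_{k>2m}k^{L-1}e^{-0.9k/N}\le Cx\log^{-3}N.$$
The proof of Lemma \ref{lemsup}, with Euclidean balls of radius $N^{-2}$, gives $\PP'(\sup_{rS}|G|^2>x)\le CN^{4d}e^{-c\log^3N}\le\frac12$. The claim follows from (\ref{sums}).
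\end{proof}

\section{Zeros over a single cell}

It remains to prove the local estimate used in Sections \ref{secup} and \ref{seclow}. We count the places where $F$ reaches a large value by dividing the measure of a slightly thickened level set by the measure of one of its components. This is the sojourn method of Berman \cite{Berman}; see also \cite{Aldous}. The parameters are those of (\ref{param}), and $\ell_w=\{-xw:x\ge0\}$.

\begin{proposition}\label{propcell}
Let $L<d$ and let $\beta$ be small enough. The following hold uniformly over nonempty Borel sets $A\subset S$ of diameter at most $4R$, and over $w\in\C$ with $t=|w|^2/\sigma^2$ in the stated range.
\begin{itemize}
\item[(a)] If $t_*/2\le t\le t_*+2$, then $F+w$ has a $3\eta$-stable zero over $A^\omega$ with probability at least $(1-o(1))\lambda(t)\mu(A)$.
\item[(b)] In the same range, the probability that $\dist(F(r\zeta)+w,\ell_w)<3\eta\sigma$ for some $\zeta\in A$ is at most $(1+o(1))\lambda(t)\mu(A^\omega)$.
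\item[(c)] If $t\le t_*/2$, the probability in (a) is at least $N^{-2(d-L)/3}$.
\end{itemize}
\end{proposition}

For (a) and (b), we may assume by rotating the phase that $w=-u\sigma$, where $u=\sqrt t$. Note that $t\asymp\log N$. Set $h=F/\sigma$, $\rho=t^{1/10}$, $\Theta=LNt$, and
$$\mathcal T=\{ue^{(s/2+i\tau)/t}:s\ge-1,\ |\tau|\le1\},\qquad\mathcal E=\{\zeta\in S:h(r\zeta)\in\mathcal T\}.$$

Fix $\zeta\in S$. In unitary coordinates with $\zeta=e_1$, let $a=re_1$ and write $T_aF=v+G$, where $v=h(a)$. Then $v$ is a standard complex Gaussian, $G$ is independent of $v$ and has the law of $F-F(0)$, and
\begin{equation}\label{rep}
h(z)=(1-rp_1)^L\big(v+G(p)\big),\qquad p=\varphi_a(z),\qquad 1-rp_1=\frac1{N(1-rz_1)} .
\end{equation}
The linear part of $G$ is $\sqrt L\,\la p,g\ra$, where $g=(g_1,g')$ is a standard Gaussian vector in $\C^d$. Write
$$v=ue^{(s/2+i\tau)/t}\quad(|\tau|\le\pi t),\qquad\xi=-g',\qquad Y=s+|\xi|^2.$$
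If $d=1$, all primed variables and $\xi$ are absent.

Let $c_0=\frac12(1-(3/4)^{L/2})$. We call $\zeta$ \emph{regular} if
\begin{itemize}
\item[(i)] $v\in\mathcal T$ and $s\le\rho^2$;
\item[(ii)] $|G(p)|\le\rho$ for $|p|\le\frac12$;
\item[(iii)] $|(1-rp_1)^LG(p)|\le c_0u$ whenever $p=\varphi_a(r\zeta')$ with $\zeta'\in S$ and $\delta(\zeta',\zeta)\le6R$.
\end{itemize}
Condition (ii) fails with probability at most $Ce^{-c\rho^2}$. The function in (iii) is $h$ minus its regression on $v$, so its variance is bounded on $Q(S)^+$. By Lemma \ref{lemsup}, condition (iii) fails with probability at most $CN^{4\beta d}e^{-ct}$, where $c$ does not depend on $\beta$. For small $\beta$ this is at most $e^{-ct/2}$. Moreover $\PP(v\in\mathcal T)\le Ce^{-t}$ and $\PP(s>\rho^2)\le e^{-t-\rho^2}$. Since (ii) and (iii) are independent of $v$,
\begin{equation}\label{irreg}
\PP(\zeta\in\mathcal E,\ \zeta\text{ not regular})\le Ce^{-t-c\rho^2}.
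\end{equation}

Near $a$ we use the coordinates $y=(y_1,y')\in\C\times\C^{d-1}$ given by
$$z(y)=re^{y_1/\Theta}\Big(\sqrt{1-|y'|^2/\Theta},\ y'/\sqrt\Theta\Big).$$
The sphere $rS$ corresponds to $\re y_1=0$, and there
\begin{equation}\label{measure}
d\mu=\frac{(d-1)!}{2\pi^d\,\Theta^d}\;d(\im y_1)\,dy'.
\end{equation}
The \emph{window} of $\zeta$ is the set $\{z(y):|y_1|\le C_0\rho^2,\ |y'|\le C_0\rho\}$, for a large constant $C_0$. The directions $z/|z|$ of its points lie within distance $O(\rho/\sqrt\Theta)=o(\omega)$ of $\zeta$.

\begin{lemma}\label{lemshape}
Let $\zeta$ be regular. If $\zeta'\in\mathcal E$ and $\delta(\zeta',\zeta)\le6R$, then $r\zeta'$ lies in the window. Uniformly in the window,
\begin{equation}\label{shape}
t\log\frac{h(z(y))}u=y_1+\frac{Y-|y'-\xi|^2}2+i\big(\tau+\im\la y',\xi\ra\big)+O(t^{-1/5}).
\end{equation}
If $Y\ge-\frac12$, the set of such $\zeta'$ has measure $(1+o(1))(Y+1)^{d-1}/(\pi\Theta^d)$.
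\end{lemma}

\begin{proof}
Let $z=r\zeta'$ and $p=\varphi_a(z)$. By (\ref{mob}), $|1-rp_1|^2=1-|p|^2$. If $|p|>\frac12$, then (\ref{rep}) and (iii) give $|h(z)|\le(1-c_0+o(1))u$, which contradicts $\zeta'\in\mathcal E$. So $|p|\le\frac12$, and $|G(p)|\le2\rho|p|$ by (ii) and the Schwarz lemma. Consequently
$$-\tfrac12\le t\log(|h(z)|/u)\le\tfrac12\rho^2-\tfrac12Lt|p|^2+C\rho\sqrt t\,|p| .$$
This forces $|p|\le C\rho/\sqrt t$. Hence $|z'|\le C\rho/\sqrt{Nt}$, that is, $|y'|\le C\rho$.

We also get $|G(p)/v|\le C\rho^2/t$. Both $h(z)$ and $v$ have argument at most $1/t$ in absolute value, so (\ref{rep}) gives $|\arg(1-rp_1)|\le C\rho^2/t$. The last identity in (\ref{rep}) then shows that $z_1=1+O(1/N)$ and $|\im z_1|\le C\rho^2/(Nt)$. Thus $|y_1|\le C\rho^2$, which proves the first claim.

In the window,
$$N(1-rz_1)=1-\frac{y_1-|y'|^2/2}{Lt}+O(1/N),\qquad p_1=O(\rho^2/t),\qquad p'=-\frac{y'}{\sqrt{Lt}}\big(1+O(\rho^2/t)\big).$$
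Therefore $tL\log(1-rp_1)=y_1-|y'|^2/2+O(\rho^4/t)$. By (ii) and Cauchy's estimates, $|g|\le C\rho$ and $G(p)=\sqrt L\la p,g\ra+O(\rho|p|^2)$. Since $v=u(1+O(\rho^2/t))$,
$$t\log\big(1+G(p)/v\big)=\la y',\xi\ra+O(\rho^3/\sqrt t).$$
Adding these two expressions to $t\log(v/u)=s/2+i\tau$ gives (\ref{shape}).

By (\ref{shape}), up to errors $O(t^{-1/5})$ in the two inequalities, the set of points $\zeta'$ in question is described by
$$|y'-\xi|^2\le Y+1,\qquad|\im y_1+\tau+\im\la y',\xi\ra|\le1 .$$
This set lies in the window if $C_0$ is large, because $|\xi|\le C\rho$ and $Y\le C\rho^2$. Its Lebesgue measure is $2\pi^{d-1}(Y+1)^{d-1}/(d-1)!$. The last claim now follows from (\ref{measure}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{propcell}]
For $-1\le s\le\rho^2$, the pair $(s,\tau)$ has density $(1+o(1))e^{-t-s}/(2\pi t)$, and it is independent of $\xi$. Let $y_0=\pm1/\rho$. We use (\ref{irreg}) and change variables from $s$ to $Y$. The constraint $s\ge-1$ becomes $|\xi|^2\le Y+1$, and we find
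\begin{equation}\label{count}
\begin{split}
\E\Big[\frac{\pi\Theta^d}{(Y+1)^{d-1}};\ &\zeta\text{ regular},\ Y\ge y_0\Big]\\
&=(1+o(1))\frac{\Theta^de^{-t}}t\int_{y_0}^\infty\frac{e^{-Y}\operatorname{vol}\{|\xi|^2\le Y+1\}}{\pi^{d-1}(Y+1)^{d-1}}\,dY=(1+o(1))\lambda(t).
\end{split}
\end{equation}

(a) Suppose that $\zeta\in A$ is regular and that $Y\ge1/\rho$. Fix $y'=\xi$, and let $y_1$ range over the disc with centre $-Y/2-i\tau$ and radius $1/(4\rho)$. The corresponding points $z(y)$ lie on one complex line through the origin, and they belong to $Q(A^\omega)$. By (\ref{shape}) and Rouch\'e's theorem, $h-u$ vanishes in this disc. On its boundary, $|h-u|\ge c/(\rho u)>3\eta$. So the event $\mathcal Z$ in (a) occurs. Thus
$$1_{\mathcal Z}\ge\int_A\frac{1\{\zeta\text{ regular},\ Y\ge1/\rho\}}{\mu(\mathcal E\cap A^\omega)}\,d\mu(\zeta),$$
where $Y$ depends on $\zeta$. Take expectations, and apply Lemma \ref{lemshape} and (\ref{count}).

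(b) Let $\mathcal N$ be the event in (b), and let $\mathcal G=\{\sup_{Q(S)^+}|h|\le\log N\}$. By Lemma \ref{lemsup}, $\PP(\mathcal G^c)\le e^{-c\log^2N}$. This is negligible, since $\lambda(t)\mu(A^\omega)\ge cN^{-d}$.

On $\mathcal N$ there is $\zeta_0\in A$ with $\dist(h(r\zeta_0),[u,\infty))<3\eta$. By (\ref{mob}), $|\varphi_{r\zeta_0}(r\zeta)|^2\le2N\delta(\zeta,\zeta_0)^2$. So on $\mathcal G$ the Schwarz lemma gives
$$|h(r\zeta)-h(r\zeta_0)|\le6/\log N=o(1/u)\qquad\text{if }\delta(\zeta,\zeta_0)\le N^{-1/2}\log^{-2}N.$$
All these points $\zeta$ belong to $\mathcal E$. Hence $\mu(\mathcal E\cap A^\omega)\ge cN^{-d}\log^{-4d}N$ on $\mathcal N\cap\mathcal G$, and
$$\PP(\mathcal N\cap\mathcal G)=\int_{A^\omega}\E\Big[\frac1{\mu(\mathcal E\cap A^\omega)};\ \mathcal N\cap\mathcal G,\ \zeta\in\mathcal E\Big]\,d\mu(\zeta).$$
By (\ref{irreg}), the event that $\zeta$ is not regular contributes at most $CN^d(\log N)^{4d}e^{-t-c\rho^2}=o(\lambda(t))$ to the expectation.

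If $\zeta$ is regular, then $r\zeta_0$ lies in its window by Lemma \ref{lemshape}. So all directions of the window belong to $A^\omega$. Evaluating the real part of (\ref{shape}) at $r\zeta_0$ gives $Y\ge-1/\rho$. By Lemma \ref{lemshape} and (\ref{count}), regular points contribute at most $(1+o(1))\lambda(t)$. This proves (b).

(c) We may assume $w\ge0$ and $e_1\in A$. Fix $c_1\in(0,\frac12]$ with $(1+c_1)^L\le1.1$, and define $r'$ by $N(1-r'^2)=1+c_1$. Put $\sigma'=(1-r'^2)^{-L/2}$ and $w'=w/\sigma'$, so that $w'^2\le0.55\,t_*$.

Choose $c_2>0$ so small that, for all $p\in\C$ with $|p|\le c_2$,
$$\varphi_{r'e_1}(pe_1)\in Q(A^\omega)\qquad\text{and}\qquad\re\frac{(1-r'p)^{-L}-1}p>0.$$
Write $T_{r'e_1}F=v+G$ as before. Then
$$F(\varphi_{r'e_1}(pe_1))+w=\sigma'(1-r'p)^L\big[v+G(pe_1)+w'(1-r'p)^{-L}\big].$$
Consider the event that $|v+w'|\le1$ and that $|G(pe_1)-3p/c_2|\le1$ for $|p|\le c_2$. Its probability is at least $ce^{-(w'+1)^2}\ge N^{-2(d-L)/3}$.

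On this event the bracket differs by at most $2$ from
$$3p/c_2+w'\big((1-r'p)^{-L}-1\big).$$
This function vanishes at $0$ and has modulus at least $3$ on the circle $|p|=c_2$. By Rouch\'e's theorem, $F+w$ has a $c$-stable zero over $A^\omega$, and $c>3\eta$.
\end{proof}

\end{document}
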